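# When Does the Marginal Likelihood Find the Factors? Bayesian Model Comparison in Large Vector and Matrix Dynamic Factor Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the marginal likelihood consistently selects the number of factors in large approximate factor models for vector- and matrix-valued time series. We first expand the log marginal likelihood as all dimensions grow. The remainder is of the order of the sum of the dimensions, even if the idiosyncratic covariance has far more parameters than this and the likelihood is misspecified. With $T$ periods and cross-sectional dimensions of order $d$, selection is consistent over the class of approximate factor models if and only if $T/d+d/T=o(\log d)$. In longer panels, arbitrarily weak cross-sectional correlation can produce a spurious factor. When $T\asymp d$, weak factors are recovered down to a logarithmic factor above the identification limit. A simple prior on the model space restores consistency for every panel shape.

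## 1. Introduction

Bayesian factor analyses usually settle the number of factors by comparing marginal likelihoods (Lopes and West, 2004). Chan and Zhang (2024) carry this practice to $n\times k$ matrix-valued panels. Their model has autoregressive factors, common stochastic volatility and a Kronecker idiosyncratic covariance. A single criterion chooses the row and column ranks, the matrix or vector form, and the error specification. The evidence that it chooses well comes from simulations. Frequentist criteria have had a large-panel justification since Bai and Ng (2002), but we know of no counterpart for the marginal likelihood.

There are three obstacles. Overfitted factor models are singular, so Laplace's method fails. The idiosyncratic covariance has on the order of $n^2+k^2$ parameters, whereas an extra factor adds only about $n+k+T$, so a small relative error in the nuisance integral can swamp the comparison. Finally, the errors of an approximate factor model (Chamberlain and Rothschild, 1983) need not follow any of the likelihoods being compared.

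Our first contribution is an expansion of the log marginal likelihood that overcomes all three. The nuisance integral is never evaluated. A Kronecker precision matrix maps low-rank arrays to low-rank arrays, and this makes the integral cancel from Bayes factors to the accuracy required. The remaining singular integral reduces to a finite-dimensional minimization. In a vector model with $N$ series, each superfluous factor costs $\frac12 m\log m$ with $m=\min(N,T)$. We also obtain the penalty for matrix models in closed form.

Our second contribution is a necessary and sufficient condition for consistency. The marginal likelihood works over the class of approximate factor models exactly when the time and cross-sectional dimensions differ by less than a logarithmic factor. We also find how weak a factor it can detect, correct it for other panel shapes, and treat the choice between matrix and vector loadings. For the matrix model, the results extend to untruncated normal–inverse-Wishart priors.

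Several literatures are related. In fixed dimension, singular learning theory gives marginal likelihood asymptotics (Aoyagi and Watanabe, 2005; Watanabe, 2009), and Nguyen and Hirose (2026) study the BIC for factor analysis. In growing dimension, Gao and Zhou (2015) and Ohn et al. (2023) prove posterior rank consistency for sparse Gaussian models. Miolane (2017) computes the limiting free energy when prior and likelihood are correct. Frequentist rank estimators for matrix panels include those of Wang et al. (2019) and Han et al. (2022). We borrow two standard ideas: comparing models through prior mass near the truth (Ghosal et al., 2008), and controlling low-rank fits by a spectral norm of the errors (Bunea et al., 2011).

The closest recent work is by Drton et al. (2026) and by Kim and Lee (2026). The former expand the marginal likelihood of probabilistic PCA in fixed dimension. Following Bai et al. (2018), they also prove high-dimensional consistency of the resulting information criterion. The latter obtain posterior contraction in an approximate factor model with a given number of factors. We study the marginal likelihood itself, in growing dimension and under misspecification.

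Section 2 sets out the model. Section 3 gives the expansion, Section 4 applies it to model comparison, and Section 5 concludes. Proofs are in the Appendix.

## 2. Vector and Matrix Dynamic Factor Models

### 2.1 The Model

The matrix model is $Y_t=A_1F_tA_2'+E_t$ with $\operatorname{vec}E_t\sim N(0,\omega_t\Sigma_2\otimes\Sigma_1)$. To treat it together with the vector model, we allow $K$ cross-sectional modes of sizes $n_1,\dots,n_K$. The vector model has $K=1$. The matrix model has $K=2$ and $(n_1,n_2)=(n,k)$. Put
$$N=\prod_a n_a,\qquad D=T+\sum_a n_a,\qquad m=\min(T,n_1,\dots,n_K).$$
Let $Y$ be the $N\times T$ matrix with columns $\operatorname{vec}Y_t$. Model $p=(p_1,\dots,p_K)$ is
$$Y=LF+E,\qquad L=A_K\otimes\cdots\otimes A_1,\qquad \operatorname{vec}E\sim N(0,\Omega),\qquad \Omega=W\otimes\Sigma_K\otimes\cdots\otimes\Sigma_1 .$$
Here $A_a$ is $n_a\times p_a$, and $F$ is $|p|\times T$ with $|p|=\prod_a p_a$. Common volatility corresponds to $W=\operatorname{diag}(\omega_t)$. The candidates are $p\in\{1,\dots,\bar p\}^K$ and the no-factor model $p=0$. Inequalities between index vectors are componentwise.

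Write $\theta=(A_1,\dots,A_K,F)$, let $\phi_\Omega$ be the $N(0,\Omega)$ density, and let $\|\cdot\|$ be the Frobenius norm. The marginal likelihood is
$$M_p(Y)=\iint\phi_\Omega(Y-LF)\,g_p(\theta\mid\Omega)\,d\theta\,\pi(d\Omega).$$
Fix $\kappa\ge2$. Positive constants $c,C$ may change from line to line. They depend only on $\kappa,K,\bar p$ and on any comparability constants in the hypotheses.

### 2.2 Priors

**Assumption 1.** (a) The prior $\pi$ is the same for all $p$. Under it, $W$ and each $\Sigma_a$ have eigenvalues in $[1/\kappa,\kappa]$.

(b) $e^{-\kappa D-\kappa\|\theta\|^2}\le g_p(\theta\mid\Omega)\le e^{\kappa D-\|\theta\|^2/\kappa}$.

Part (a) requires no smoothness or prior mass condition. It allows diagonal or full $\Sigma_a$, outlier components and bounded stochastic volatility. Eigenvalue bounds of this kind are customary in likelihood theory for large factor models (Bai and Li, 2012; Doz et al., 2012; Kim and Lee, 2026). Section 4.3 removes them for $\Sigma_1,\Sigma_2$ in the matrix model.

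Part (b) holds, for large $\kappa$, for any mixture of centered Gaussian laws whose covariance eigenvalues lie in a fixed compact subset of $(0,\infty)$. This includes the conjugate loading priors. It also includes autoregressive factors whose parameters range over a compact part of the stationary region.

### 2.3 The Data

Let $\|E\|_*$ be the maximum of $(u_K\otimes\cdots\otimes u_1)'Eh$ over unit vectors $u_a$ and $h$. For $K=1$ this is the operator norm.

**Assumption 2.** $Y=S+E$, where $\|S\|^2\le\kappa NT$ and $\|E\|_*^2\le\kappa D$. The column space of $S$ is $U_K\otimes\cdots\otimes U_1$ with $\dim U_a=r_a$, and $r=(r_1,\dots,r_K)$ is a candidate.

Thus there are $|r|$ factor series, and they are not collinear. Let $\sigma$ be the smallest nonzero singular value of $S$, with $\sigma=\infty$ if $r=0$. Pervasive factors have $\sigma^2\asymp NT$.

The assumption is deterministic. If it holds with probability tending to one, our limits hold in probability. The bound on $E$ holds with probability at least $1-e^{-D}$, for large $\kappa$, whenever $\operatorname{vec}E$ is a centered sub-Gaussian vector with bounded variance proxy. This follows from a union bound over nets of the $K+1$ unit spheres, as in Tomioka and Suzuki (2014). In particular, it covers Gaussian errors with any covariance of bounded operator norm. The true factors need not be autoregressive, stationary or independent of the errors.

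## 3. An Expansion of the Marginal Likelihood

Let $G_a$ be the Gram matrix of the mode-$a$ unfolding of $S$. In the matrix model, $G_1=\sum_tS_tS_t'$ and $G_2=\sum_tS_t'S_t$. The nonzero eigenvalues $\mu_{a,1},\dots,\mu_{a,r_a}$ of $G_a$ are at least $\sigma^2$. Define
$$\Gamma=\sum_a\frac{n_a}2\sum_{j\le r_a}\log\frac{\mu_{a,j}}D .$$
This is the cost of locating the true loading spaces.

Now let $p\ge r$, and consider positive arrays $x=(x_{a,j})_{a\le K,\,j\le p_a}$. These stand for squared singular values of the loadings. For a cell $i=(i_1,\dots,i_K)\le p$, put $x_i=\prod_ax_{a,i_a}$, and define
$$J_p(x)=\sum_a\frac{n_a}2\sum_{j\le p_a}\log\frac D{x_{a,j}}+\frac T2\sum_{i\le p}\log(1+x_i).$$
Given orthonormal bases $(u_{a,j})_{j\le r_a}$ of the spaces $U_a$, put $u_i=u_{K,i_K}\otimes\cdots\otimes u_{1,i_1}$. Call $x$ *admissible* if its entries lie in $[D^{-K},D]$ and, for some such bases,
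$$\sum_{i\le r}\frac{\|S'u_i\|^2}{x_i}\le3\kappa D. \tag{1}$$
Let $\Lambda_p$ be the minimum of $J_p$ over admissible arrays, with $\Lambda_0=0$. The array $x\equiv D$ is admissible because $NT\le D^{K+1}$. Hence $0\le\Lambda_p\le CD\log D$.

**Theorem 1.** Under Assumptions 1 and 2, there is a constant $C_0$ such that the following hold whenever $\min_an_a\ge C_0$ and $\sigma^2\ge C_0D\log D$.

(i) If $p\ge r$, then
$$\big|\log M_p(Y)-\log M_0(E)+\Gamma+\Lambda_p\big|\le CD .$$

(ii) If $p\not\ge r$, then $\log\{M_p(Y)/M_r(Y)\}\le-c\sigma^2$.

The term $M_0(E)$ is the marginal likelihood of the errors alone. It carries the effects of the nuisance prior and of misspecification, and it does not depend on $p$. From here on, $M_p$ means $M_p(Y)$.

**Corollary 1.** In the setting of Theorem 1, let $p\ge r$ and $p\ne r$.

(a) If $K=1$, then $\log(M_p/M_r)=-\frac12(p-r)\,m\log m+O(D)$.

(b) For any $K$, $\log(M_p/M_r)\le-\frac12m\ell+CD$. Here $\ell=\log(\|S\|^2/D)$ if $r\neq0$, and $\ell=\log D$ if $r=0$.

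(c) If $K=2$, $n\asymp k\asymp T$ and $\sigma^2\ge nkT/\kappa$, then
$$\log\frac{M_p}{M_r}=-\min_{\substack{u\in\{r_1,p_1\}\\ v\in\{r_2,p_2\}}}\big\{n(p_1-u)+k(p_2-v)+T(uv-r_1r_2)\big\}\log D+O(D).$$

In log-likelihood units, the criterion $IC_{p2}$ of Bai and Ng (2002) charges $\frac12(N+T)\log m$ per factor. The marginal likelihood has $m$ in place of $N+T$. The reason is that the posterior can switch off a superfluous factor by shrinking either its loadings or its path, and it shrinks whichever is shorter.

## 4. Model Comparison

### 4.1 The Number of Factors

**Theorem 2.** Suppose that Assumption 1 holds, that $n_a\asymp d$ for all $a$, and that $d,T\to\infty$. Consider the condition
$$T/d+d/T=o(\log d). \tag{2}$$

(i) If (2) and Assumption 2 hold and $\sigma^2\ge D^{1+\epsilon}$ for some $\epsilon>0$, then $M_p/M_r\to0$ for every $p\ne r$. If $T\asymp d$, it suffices that $\sigma^2/(D\log D)\to\infty$.

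(ii) Suppose that (2) fails. Take any nonrandom sequence $S$ as in Assumption 2 with $r_1<\bar p$ and $\sigma^2/(D\log D)\to\infty$; the choice $S=0$ is allowed. Then there are Gaussian errors, with covariance eigenvalues in a fixed compact subset of $(0,\infty)$, and a model $p\ge r$, $p\ne r$, such that $M_p/M_r\to\infty$ in probability along a subsequence.

The failure in (ii) does not need strong correlation once the panel is long enough.

**Proposition 1.** Let $K\in\{1,2\}$, $n_a\asymp d\to\infty$ and $T/(d\log T)\to\infty$. Let Assumption 1(a) hold with $\Omega=I_T\otimes\Theta$, where $\Theta$ is diagonal if $K=1$. Suppose that
$$\pi\{\|\Theta-I\|_{\rm op}\le1/(NT)\}\ge\exp(-\kappa d^K\log T).$$
Let $M_1$ refer to the one-factor model in which the entries of $\theta$ are i.i.d. $N(0,1)$, independent of $\Theta$. If the columns of $Y$ are i.i.d. $N(0,I+\delta\mathbf 1\mathbf 1'/N)$ for a fixed $\delta\in(0,1)$, then $\log(M_1/M_0)\ge c_\delta T$ with probability tending to one, for some $c_\delta>0$.

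Simulations that draw the errors from the fitted model contain no such misspecification, so they cannot display this effect.

### 4.2 Weak Factors and Unbalanced Panels

**Proposition 2.** Let Assumptions 1 and 2 hold, with $\min_an_a\ge C_0$ and $D\to\infty$.

(i) If $n_a\asymp T$ for all $a$ and $\|S\|^2=o(D\log D)$, then $M_p/M_0\to0$ for every $p\ne0$.

(ii) Give model $p$ prior probability proportional to $\exp(-gD\sum_ap_a)$, where $g\to\infty$ and $g\le\log D$. If $\sigma^2/(D\log D)\to\infty$, then the posterior probability of $r$ tends to one, whatever the relative sizes of $n_1,\dots,n_K,T$.

In balanced panels the detection threshold of the marginal likelihood is therefore of order $D\log D$. No method can work at order $D$, because a rank-one term with squared norm $O(D)$ can be counted in either $S$ or $E$ under Assumption 2. For an $n\times n\times n$ panel the threshold is $n\log n$, whereas pervasive factors have strength $n^3$. Part (ii) even allows $T$ to stay fixed.

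### 4.3 Inverse-Wishart Priors

We next allow the conjugate covariance and loading priors used by Chan and Zhang (2024), with no truncation of $\Sigma_1$ or $\Sigma_2$.

**Assumption 3.** $K=2$, $n\asymp k\asymp d\to\infty$, $T\ge n+k$ and $\log T=o(d)$. The blocks $(A_1,\Sigma_1)$, $(A_2,\Sigma_2)$, $F$ and $(\omega_t)$ are independent a priori, with
$$\Sigma_a\sim IW(\nu_a,\Psi_a),\qquad \operatorname{vec}(A_a')\mid\Sigma_a\sim N(0,\Sigma_a\otimes V_a).$$
The $\nu_a$ are integers in $[n_a,\kappa d]$. The $\omega_t$ and the eigenvalues of $\Psi_a$ and $V_a$ lie in $[1/\kappa,\kappa]$. The prior of $(\Sigma_1,\Sigma_2,(\omega_t))$ is the same for all $p$, and the density of $F$ obeys the bounds in Assumption 1(b). Finally, for all unit vectors $u,v$,
$$T/\kappa\le\sum_t(u'E_tv)^2\le\kappa T. \tag{3}$$

By a net argument, (3) holds with probability tending to one for Gaussian errors whose covariance eigenvalues lie in a fixed compact subset of $(0,\infty)$, once $T\ge C(n+k)$.

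**Theorem 3.** With Assumption 3 in place of Assumption 1, Theorems 1 and 2, Corollary 1 and Proposition 2 remain valid for large $d$. The only change is that $\min(\sigma^2,dT)$ replaces $\sigma^2$ in the bound of Theorem 1(ii).

### 4.4 Competing Model Structures

For a matrix panel, consider also the vector models for its $nk$ series, with up to $\bar p^2$ factors. Give them the same $\pi$, and put $D_v=nk+T$.

**Proposition 3.** Let Assumption 1 hold for both families. Let $n,k\to\infty$, let Assumption 2 hold for the vector family, and let $\sigma^2/(D_v\log D_v)\to\infty$.

(i) If Assumption 2 also holds with $K=2$, and $D\log D=O(nk)$, then the Bayes factor of the true matrix model against every vector model tends to infinity.

(ii) Let $\Delta_*$ be the distance from $S$ to the set of all common components of the candidate matrix models. If $\Delta_*^2/(D_v\log D_v)\to\infty$, then the Bayes factor of the true vector model against every matrix model tends to infinity.

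Theorem 1 also separates the idiosyncratic specification from the rank. For two priors $\pi,\pi'$ satisfying Assumption 1, it gives
$$\log\frac{M_r^{\pi}(Y)}{M_r^{\pi'}(Y)}=\log\frac{M_0^{\pi}(E)}{M_0^{\pi'}(E)}+O(D).$$
Up to $O(D)$, specifications are compared as if the errors were observed. Under Theorem 2(i), the rank is found whichever specification wins.

## 5. Concluding Remarks and Future Research

The marginal likelihood acts as an information criterion whose penalty is governed by the shortest dimension of the panel. The gain from fitting weakly dependent errors is governed by the longest. Condition (2) states exactly when the penalty prevails.

The results have limits. We use unrestricted loadings, so triangular identification schemes are not covered. Neither are unbounded priors on volatilities or factor variances, or autoregressive roots arbitrarily near one. We do not settle the choice between nested error specifications, or consistency in correctly specified panels that violate (2). Finally, the theorems concern the exact marginal likelihood. They reach strengths below $n^{3/2}$ in $n\times n\times n$ panels, where low-rank tensor recovery is believed to be computationally hard (Zhang and Xia, 2018). The accuracy of Monte Carlo estimators in that range is a separate question.

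## Appendix A. Proofs

### A.1 Removing the idiosyncratic covariance

For $\beta>0$ define
$$I_p(\beta;S)=\int\exp\{-\beta(\|S-LF\|^2+\|\theta\|^2)\}\,d\theta,\qquad I_0(\beta;S)=e^{-\beta\|S\|^2}.$$
Constants may now depend on $\beta$ as well.

**Lemma 1.** Suppose that Assumption 1 holds, that $\|E\|_*^2\le\kappa D$, and that every cross-sectional unfolding of $S$ has rank at most $\bar p$. Then
$$e^{-CD}I_p(C;S)\le\frac{M_p(S+E)}{M_0(E)}\le e^{CD}I_p(c;S).$$

*Proof.* Put $\Delta=S-LF$, and identify matrices with their vectorizations. The cross-sectional unfoldings of $\Delta$ have rank at most $2\bar p$. So do those of $\Omega^{-1}\Delta$, because $\Omega$ is a Kronecker product. Hence $\Omega^{-1}\Delta=\sum_iw_ih_i'$, with at most $(2\bar p)^K$ orthonormal product vectors $w_i$. It follows that
$$|\langle E,\Omega^{-1}\Delta\rangle|\le\|E\|_*\sum_i\|h_i\|\le C\sqrt D\,\|\Omega^{-1}\Delta\|. \tag{A.1}$$
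Write $\|\Delta\|_\Omega^2=\langle\Delta,\Omega^{-1}\Delta\rangle$. Then $\log\{\phi_\Omega(E+\Delta)/\phi_\Omega(E)\}=-\langle E,\Omega^{-1}\Delta\rangle-\frac12\|\Delta\|_\Omega^2$. Whenever $\|\Omega^{-1}\|_{\rm op}\le C$, (A.1) therefore gives
$$-CD-\|\Delta\|^2_\Omega\le\log\frac{\phi_\Omega(E+\Delta)}{\phi_\Omega(E)}\le CD-\tfrac14\|\Delta\|_\Omega^2. \tag{A.2}$$
Under Assumption 1, $\|\Delta\|_\Omega\asymp\|\Delta\|$. Integrate first over $\theta$, using Assumption 1(b). The resulting bounds do not depend on $\Omega$, so we can then integrate against $\phi_\Omega(E)\pi(d\Omega)$. ∎

### A.2 Evaluating the integral

Define
$$q(L)=\min_F\{\|S-LF\|^2+\|F\|^2\}=\operatorname{tr}\,S'(I+LL')^{-1}S.$$
Gaussian integration over $F$ gives
$$I_p(\beta;S)=e^{O(D)}\int\det(I+L'L)^{-T/2}\exp\Big\{-\beta q(L)-\beta\sum_a\|A_a\|^2\Big\}\,dA_1\cdots dA_K. \tag{A.3}$$

**Lemma 2.** Let the mode-$a$ unfolding of $S$ have column space $U_a$ of dimension $r_a\le p_a$, and suppose that all $\mu_{a,j}\ge D$. Let $x$ have entries in $(0,D]$ and satisfy (1) with $4\kappa$ in place of $3\kappa$. Then
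$$I_p(\beta;S)\ge\exp\{-\Gamma-J_p(x)-CD\}.$$

*Proof.* Let $Q_a=(u_{a,1},\dots,u_{a,r_a})$ and $\Phi_a=\sqrt D\,(Q_a'G_aQ_a)^{-1/2}$, so that $\|\Phi_a\|_{\rm op}\le1$. Restrict (A.3) to loadings of the form
$$A_a=[\,Q_a+Z_a\Phi_a,\ Z_a^+\,]\operatorname{diag}(x_{a,1},\dots,x_{a,p_a})^{1/2},\qquad\|Z_a\|^2+\|Z_a^+\|^2\le1 .$$
The unit ball of $\mathbb R^{n_ap_a}$ has volume at least $(n_ap_a)^{-n_ap_a/2}$. So this set of matrices $A_a$ has volume at least
$$e^{-CD}\prod_{j\le p_a}(x_{a,j}/D)^{n_a/2}\prod_{j\le r_a}(D/\mu_{a,j})^{n_a/2}.$$
On it, $\|A_a\|^2\le CD$ and $\det(I+L'L)\le C\prod_{i\le p}(1+x_i)$.

It remains to bound $q(L)$. Write $S=(\bigotimes_aQ_a)S_0$. Let $F$ have row $u_i'S/\sqrt{x_i}$ for $i\le r$, and zero rows otherwise. Then $\|F\|^2\le4\kappa D$ and $LF=\{\bigotimes_a(Q_a+Z_a\Phi_a)\}S_0$. Expanding one mode at a time gives
$$\|LF-S\|\le2^{K-1}\sum_a\{\operatorname{tr}(\Phi_aQ_a'G_aQ_a\Phi_a)\}^{1/2}=2^{K-1}\sum_a\sqrt{r_aD}.$$
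Thus $q(L)\le CD$ on this set, and the claim follows. ∎

**Lemma 3.** Let $S$ be as in Assumption 2, and let $p\ge r$. If $\min_an_a\ge C_0$ and $\sigma^2\ge C_0D\log D$ for a large enough $C_0$, then
$$I_p(\beta;S)\le\exp(-\Gamma-\Lambda_p+CD).$$

*Proof.* **Step 1: separating subspaces from singular values.** Let the $A_a$ have i.i.d. $N(0,1/(2\beta))$ entries. Let $x_{a,1}\ge\dots\ge x_{a,p_a}$ be the eigenvalues of $A_a'A_a$, and let $P_a$ project onto the column space of $A_a$. By rotation invariance, each $P_a$ is uniformly distributed, and $P_1,\dots,P_K,x$ are independent. Define
$$\psi(x)=\min_{\text{bases}}\ \sum_{i\le r}\frac{\|S'u_i\|^2}{1+x_i}.$$

We bound $q(L)$ below in two ways. First, $(I+LL')^{-1}$ dominates the projection onto the orthogonal complement of the columns of $L$. Hence $q(L)\ge\operatorname{tr}\{(I-P_a)G_a\}$ for each $a$.

Second, choose the basis $Q_a$ of $U_a$ so that $Q_a'A_aA_a'Q_a$ is diagonal with decreasing entries. By interlacing, its $j$th entry is at most $x_{a,j}$. With $Q=\bigotimes_a Q_a$ we have $Q'(I+LL')^{-1}Q\succeq(I+Q'LL'Q)^{-1}$. Hence $q(L)\ge\psi(x)$.

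Average these $K+1$ bounds and use independence in (A.3):
$$I_p(\beta;S)\le e^{CD}\prod_a\mathbb E\,e^{-c\operatorname{tr}(I-P_a)G_a}\ \cdot\ \mathbb E\Big[e^{-c\psi(x)}\prod_{i\le p}(1+x_i)^{-T/2}\Big]. \tag{A.4}$$

**Step 2: subspaces.** Equivalently, fix $P_a$ and let the eigenvectors $v_1,\dots,v_{r_a}$ of $G_a$ form a uniform orthonormal frame. Given its predecessors, $v_j$ is uniform on the unit sphere of a space of dimension $n'=n_a-j+1$. That space meets $\ker P_a$ in dimension at least $n'-p_a$. So $\|(I-P_a)v_j\|^2$ conditionally dominates a variable $b\sim\mathrm{Beta}((n'-p_a)/2,\,p_a/2)$.

Put $s=(n'-p_a)/2-1>0$. The beta integral gives $\mathbb Eb^{-s}\le Cn_a^{p_a/2}$. Since $e^{-y}\le(s/y)^s$ for $y>0$,
$$\mathbb E\,e^{-c\mu_{a,j}b}\le e^{CD}(D/\mu_{a,j})^{s}\le e^{CD}(D/\mu_{a,j})^{n_a/2}.$$
The last step uses $n_a/2-s\le C$ and $\mu_{a,j}\le\kappa D^{K+1}$. Conditioning successively, the product over $a$ in (A.4) is at most $e^{CD-\Gamma}$.

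**Step 3: singular values.** Put $s_a=(n_a-p_a)/2$, and let $\tilde J$ be $J_p$ with $n_a/2$ replaced by $s_a$. The determinant of a standard Wishart matrix is a product of independent chi-squared variables. Therefore
$$\mathbb E\big[\det(A_a'A_a/D)^{-s_a}e^{\beta\|A_a\|^2/2}\big]\le e^{Cn_a}D^{p_as_a}\prod_{j=0}^{p_a-1}\frac{\mathrm{Gamma}((p_a-j)/2)}{\mathrm{Gamma}((n_a-j)/2)}\le e^{Cn_a}\Big(\frac D{n_a}\Big)^{p_as_a}\le e^{CD},$$
where $\mathrm{Gamma}(\cdot)$ is the gamma function. Define
$$t(x)=2+D^{-1}\Big\{\psi(x)+\sum_{a,j}x_{a,j}\Big\}.$$
The last expectation in (A.4) is then at most $e^{CD}\sup_x\exp\{-\tilde J(x)-cDt(x)\}$.

**Step 4: passing to an admissible array.** Write $t=t(x)$. It suffices to prove that $\tilde J(x)+cDt\ge\Lambda_p-CD$ for every $x$. We use two facts: $x_{a,j}\le tD$, and $C\log t\le ct/2+C'$.

Suppose first that $x_i<1$ for some $i\le r$. Then $tD\ge\psi(x)\ge\sigma^2/2$. Also $\tilde J(x)\ge-CD\log t$. Hence $\tilde J(x)+cDt\ge c\sigma^2/4-CD$. This is enough when $C_0$ is large, because $\Lambda_p\le CD\log D$.

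Otherwise $x_i\ge1$ for all $i\le r$. Define
$$x'_{a,j}=\min\{D,\ \max(D^{-K},\,t^Kx_{a,j})\}.$$
An entry equal to $D$ is at least $x_{a,j}/t$, and any other entry is at least $t^Kx_{a,j}$. So every cell has either $x_i'=D^K$ or $x'_i\ge tx_i$. In the bases that attain $\psi(x)$,
$$\sum_{i\le r}\frac{\|S'u_i\|^2}{x_i'}\le\frac{2\psi(x)}t+\frac{\|S\|^2}{D^K}\le3\kappa D.$$
Thus $x'$ is admissible.

Every entry satisfies $x'_{a,j}\ge x_{a,j}/t$. If a cell contains an entry equal to $D^{-K}$, then $x_i'\le1$. Otherwise $x'_i\le t^{K^2}x_i$. Finally, replacing $s_a$ by $n_a/2$ changes the value at $x'$ by $O(\log D)$. Hence
$$\Lambda_p\le J_p(x')\le\tilde J(x)+CD\log t\le\tilde J(x)+cDt+CD.\qquad∎$$

### A.3 Proof of Theorem 1 and Corollary 1

Lemmas 1–3 give Theorem 1(i). In particular, $\log\{M_r/M_0(E)\}\ge-CD\log D$.

If $p_a<r_a$ for some $a$, the Eckart–Young theorem for the mode-$a$ unfolding gives $\|S-LF\|\ge\sigma$. Lemma 1 then gives $\log\{M_p/M_0(E)\}\le CD-c\sigma^2$. This proves Theorem 1(ii) for large $C_0$.

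For the corollary, $\log(M_p/M_r)=\Lambda_r-\Lambda_p+O(D)$. On admissible arrays every term of $J_p$ is nonnegative. Deleting the entries with $j>r_a$ leaves an array that is admissible for $r$. Hence $\Lambda_p\ge\Lambda_r$.

(a) Each extra entry $\xi$ contributes $\frac N2\log(D/\xi)+\frac T2\log(1+\xi)$, which is at least $\frac m2\log D$. One of the choices $\xi=1$ and $\xi=D$ attains this bound up to $O(D)$. Also $m\log(D/m)\le D$.

(b) Suppose that $r\ne0$ and $p_a>r_a$. Put $\xi=x_{a,r_a+1}$ and $z=\prod_{b\ne a}\max_{j\le r_b}x_{b,j}$. Condition (1) gives $z\ge\|S\|^2/(3\kappa D^2)$. The extra terms of $J_p$ include
$$\frac{n_a}2\log\frac D\xi+\frac T2\log(1+\xi z)\ge\frac m2\log(Dz)\ge\frac m2\log\frac{\|S\|^2}{3\kappa D}.$$
If $r=0$, the terms involving only $x_{1,1},\dots,x_{K,1}$ sum to at least $\frac m2\log D^K$.

(c) Condition (1) forces $x_{a,j}\ge cD$ for $j\le r_a$. At a cost of $O(D)$ we may set these entries equal to $D$. Write $x_{1,i}=D^{1-2\alpha_i}$ and $x_{2,j}=D^{1-2\beta_j}$. Up to $O(D)$, the difference $\Lambda_p-\Lambda_r$ is $\log D$ times the minimum of
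$$n\sum_i\alpha_i+k\sum_j\beta_j+T\sum_{(i,j)\not\le r}(1-\alpha_i-\beta_j)_+ .$$
The variables vanish on the true indices and can be taken in $[0,1]$ on the others.

Let $\zeta$ be uniform on $(0,1)$. Replace $\alpha_i$ by $1\{\alpha_i>\zeta\}$ and $\beta_j$ by $1\{\beta_j>1-\zeta\}$. The expected objective is unchanged, so some minimizer takes only the values 0 and 1. If it has $u$ zeros among the $\alpha_i$ and $v$ zeros among the $\beta_j$, its value is the expression in (c). That expression is affine in $u$ and in $v$ separately, so it is minimized at a corner. ∎

### A.4 Proof of Theorem 2

(i) Underfitted models are excluded by Theorem 1(ii). Condition (2) gives $D=o(m\log D)$, and $\ell\ge\min(\epsilon,1)\log D$. So Corollary 1(b) excludes overfitted models. If $T\asymp d$, then $m\asymp D$ and it is enough that $\ell\to\infty$.

(ii) Pass to a subsequence on which $m\log D\le C_1D$. Take an array $x$ and bases that attain $\Lambda_r$. For each $a\ge2$, select the basis vector with the largest $x_{a,j}$. Let $b$ be the Kronecker product of these vectors and $z$ the product of their entries, with $b=z=1$ if $K=1$. Put $p=r+(1,0,\dots,0)$.

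If $r=0$, take instead $p=(1,\dots,1)$ and any unit product vector $b$. For $a\ge2$, set $x_{a,1}=1$ if $T\ge n_1$ and $x_{a,1}=D$ otherwise. Let $z$ be the product of these entries.

*The errors.* Let $E=Z+\Delta_0$, where $Z$ has i.i.d. $N(0,1)$ entries and $\Delta_0=\sqrt\tau\,(b\otimes u)h'$ is independent of $Z$. Here $u\perp U_1$, and $h$ is orthogonal to the rows of $S$. If $T\ge n_1$, then $u$ is a fixed unit vector and $h$ is standard Gaussian on its subspace. If $T<n_1$, the roles are reversed.

The covariance of $E$ has eigenvalues $1$ and $1+\tau$. With probability tending to one, $\lambda=\|\Delta_0\|^2/D$ lies in $[c\tau,C\tau]$. We apply Lemma 1 with signal $S^+=S+\Delta_0$ and errors $Z$, so its constants do not depend on $\tau$. Take $\tau$ large enough that $\lambda\ge1$. For large $D$ we also have $\lambda D\le\sigma^2$.

*The true model.* The mode-1 unfolding of $S^+$ has the singular values of that of $S$, together with $\|\Delta_0\|$. So in model $r$ we have $\|S^+-LF\|\ge\|\Delta_0\|$, and therefore $\|S-LF\|\le2\|S^+-LF\|$. Hence
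$$\|S^+-LF\|^2\ge\tfrac12\lambda D+\tfrac18\|S-LF\|^2.$$
Lemmas 1 and 3 give
$$\log\{M_r/M_0(Z)\}\le-\Gamma-\Lambda_r-c\lambda D+CD.$$

*The larger model.* Add the basis vector $u/\|u\|$ in mode 1. Give it the entry $\xi=\lambda/z$ if $T\ge n_1$, and $\xi=D$ otherwise. For large $D$ we have $z\ge\lambda/D$; this follows from (1) when $r\ne0$. So $\xi\le D$, and the left side of (1) grows by $\lambda D/(\xi z)\le D$. Lemma 2 therefore applies to $S^+$.

In both cases $J$ grows by at most $Cm\log D+CD\log(2+\lambda)$. The matrix $G_1$ gains the eigenvalue $\lambda D$. The other $G_a$ at most double if $r\neq0$, and gain the same eigenvalue if $r=0$. So $\Gamma$ grows by at most $CD\log(2+\lambda)$.

Combining the two bounds,
$$\log(M_p/M_r)\ge D\{c\lambda-C\log(2+\lambda)-CC_1\}.$$
This tends to infinity for a large fixed $\tau$. ∎

### A.5 Proof of Theorem 3

We show that Lemma 1 holds with $e^{-cdT}$ added to its upper bound. Every lower bound on $M_p/M_0(E)$ used in the other proofs is at least $e^{-CD\log D}$, and $D\log D=o(dT)$. So the extra term affects only Theorem 1(ii), in the way stated. In Theorem 2(ii) we now have $T/d\to\infty$ along the subsequence, so both $Z$ and $E$ satisfy (3).

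Put $R_a=\Sigma_a^{-1}$, $\Delta=S-LF$ and $X=E+\Delta$. Let $\operatorname{tr}_-R$ be the sum of all but the $2\bar p$ largest eigenvalues of $R$.

**Step 1: a set of posterior probability at least one half.** Given everything else, $R_1$ is Wishart with $\nu_1+p_1+Tk$ degrees of freedom and scale $H_1^{-1}$, where
$$H_1=\Psi_1+A_1V_1^{-1}A_1'+\sum_t\omega_t^{-1}X_tR_2X_t'.$$
The singular values of a $\nu\times n$ standard Gaussian matrix lie in $\sqrt\nu\pm(\sqrt n+y)$ with probability at least $1-2e^{-y^2/2}$ (Davidson and Szarek, 2001). So, with posterior probability tending to one,
$$\tfrac12Tk\,H_1^{-1}\preceq R_1\preceq2Tk\,H_1^{-1}. \tag{A.5}$$

Next consider the map $(R_1,R_2)\mapsto(R_1/2,2R_2)$, with the whitened loadings $R_a^{1/2}A_a$ held fixed. It preserves $L$ and $\Omega$. It multiplies the prior measure by
$$2^{(\nu_2k-\nu_1n)/2}\exp\{\tfrac14\operatorname{tr}\Psi_1R_1-\tfrac12\operatorname{tr}\Psi_2R_2\}.$$
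For large $C_2$, this factor exceeds $e^{d^2}$ on the set $\{\operatorname{tr}R_2\le1,\ \operatorname{tr}R_1\ge C_2d^2\}$. That set therefore has posterior probability at most $e^{-d^2}$.

Let $\mathcal T$ be the event that (A.5) holds, that this set is avoided, and that both statements also hold with the modes exchanged. Its posterior probability is at least $1/2$.

**Step 2: the precision is bounded on $\mathcal T$.** Let $P$ project onto the span of the columns of all the matrices $R_2^{1/2}\Delta_t'$. Its rank is at most $2\bar p$. The matrix $R_2^-=R_2^{1/2}(I-P)R_2^{1/2}$ satisfies $R_2^-\preceq R_2$, $\Delta_tR_2^-=0$ and $\operatorname{tr}R_2^-\ge\operatorname{tr}_-R_2$. By (3), $H_1\succeq cT(\operatorname{tr}_-R_2)I$. With (A.5) and symmetry,
$$\|R_1\|_{\rm op}\le Cd/\operatorname{tr}_-R_2,\qquad\|R_2\|_{\rm op}\le Cd/\operatorname{tr}_-R_1. \tag{A.6}$$

For a unit vector $u$ orthogonal to $U_1$ and to the columns of $A_1$, (3) gives $u'H_1u\le C(1+T\operatorname{tr}R_2)$. These vectors span a subspace of codimension at most $2\bar p$. Hence (A.5) gives
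$$\operatorname{tr}_-R_1\ge cd^2/(\operatorname{tr}R_2+1/T).$$
If $\operatorname{tr}R_2\le1/T$, this would put us in the set excluded in Step 1. So $T\operatorname{tr}R_2>1$, and by (A.6),
$$cd^2\le\operatorname{tr}_-R_1\,\operatorname{tr}R_2\le\operatorname{tr}_-R_1\,\operatorname{tr}_-R_2+Cd .$$
Thus $\operatorname{tr}_-R_1\operatorname{tr}_-R_2\ge cd^2$ for large $d$. Using (A.6) again, $\|R_1\|_{\rm op}\|R_2\|_{\rm op}\le C$.

**Step 3: the covariance is bounded unless the fit is poor.** Put
$$\chi=\sum_a\operatorname{tr}(R_aA_aV_a^{-1}A_a'),\qquad \Xi=\|\Delta\|_\Omega^2+\chi.$$
Let $\rho$ be the smallest eigenvalue of $R_1$, with unit eigenvector $u$. On $\mathcal T$, (A.5) and (3) give
$$Tk/2\le\rho\,u'H_1u\le C\rho\,T\operatorname{tr}R_2+2\Xi.$$
If $\Xi\le mT/8$, then $\rho\ge c/\|R_2\|_{\rm op}$, and symmetrically for $R_2$. By Step 2, all eigenvalues of $R_2\otimes R_1$ then lie in a fixed interval $[c,C]$. Call this last event $\mathcal G$.

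**Step 4: conclusion.** Write $M_p(Y;\mathcal G)$ for the integral restricted to $\mathcal G$. On $\mathcal G$, rescale as in Step 1 so that $\|R_1\|_{\rm op}=1$. The bounds of Assumption 1 then hold, so Lemma 1 applies to $M_p(Y;\mathcal G)/M_0(E;\mathcal G)$.

In the case $p=0$, $S=0$ we have $\Xi=0$, so $\mathcal T\subset\mathcal G$. Therefore $M_0(E)/2\le M_0(E;\mathcal G)\le M_0(E)$. This gives the lower bound of Lemma 1.

On $\mathcal T\setminus\mathcal G$ we have $\|\Omega^{-1}\|_{\rm op}\le C$ and $\Xi>mT/8$. There (A.2) bounds the likelihood by
$$\phi_\Omega(E)\exp(CD-mT/32+\chi/4).$$
Given the covariances, $\chi$ is a priori chi-squared with $O(d)$ degrees of freedom, so $\mathbb Ee^{\chi/4}\le e^{Cd}$. Hence
$$M_p(Y)\le2M_p(Y;\mathcal T)\le2M_p(Y;\mathcal G)+e^{-cdT}M_0(E),$$
which gives the upper bound. ∎

### A.6 Proofs of the propositions

*Proof of Proposition 1.* Put $v=\mathbf 1/\sqrt N$, $\gamma=v'\Theta^{-1}v$ and $\mathcal B=\{\gamma<1-\delta/4\}$. Constants may depend on $\delta$.

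We first show that $\|\Theta^{-1}-I\|^2\ge cd$ on $\mathcal B$. For $K=1$ this is the Cauchy–Schwarz inequality. For $K=2$, write $v=v_2\otimes v_1$ and $\Theta^{-1}=R_2\otimes R_1$, scaled so that $v_1'R_1v_1=1$. Use orthonormal bases that contain $v_1$ and $v_2$. The diagonal of $\Theta^{-1}$ consists of the products $R_{1,ii}R_{2,jj}$, and it includes the numbers $\gamma R_{1,ii}$ and $R_{2,jj}$. If half of the numbers in either list differ from one by more than $\delta/20$, we are done. Otherwise a quarter of all the products exceed $1+\delta/8$, and we are done again.

Let $\mathbb Q$ be the law of $Y$ when $\delta=0$. For $\Theta\in\mathcal B$, the Gaussian affinity formula gives $\mathbb E_{\mathbb Q}(\phi_\Omega/\phi_I)^{1/2}\le e^{-cdT}$. Cover $\mathcal B$ by $\exp(Cd^K\log T)=e^{o(dT)}$ operator-norm balls of radius $1/(NT)$. When $\|Y\|^2\le3NT$, the log likelihood varies by $O(1)$ on any such ball.

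Markov's inequality, a union bound and the prior mass condition now show that $\mathcal B$ has posterior probability at most $1/2$ in the no-factor model, outside an event of $\mathbb Q$-probability $e^{-cdT}$. The true density has second moment $(1-\delta^2)^{-T/2}$ relative to $\mathbb Q$. By Cauchy–Schwarz, the exceptional event also has vanishing true probability.

The ratio $M_1/M_0$ is the mean, under that posterior, of the Bayes factor given $\Theta$. Take $\Theta\notin\mathcal B$, and let $y_t$ be the columns of $Y$. Since $d/T\to0$, Bernstein's inequality and a net argument show that $T^{-1}\sum_t(w'y_t)^2$ converges to its mean uniformly over bounded product vectors $w$. For $w=\Theta^{-1}v$, this mean is at least $(1+\delta)\gamma^2\ge(1+\delta/2)\gamma$.

Set $L=\varepsilon v$ and $\xi=\varepsilon^2\gamma$. After integrating out the factor, the log likelihood ratio is at least
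$$\frac T2\Big\{\frac{(1+\delta/3)\xi}{1+\xi}-\log(1+\xi)\Big\}\ge cT$$
for a small fixed $\varepsilon$. Moving the loadings by at most $1/(NT)$ changes it by $O(1)$. This neighborhood has prior mass at least $e^{-Cd\log T}=e^{-o(T)}$, which proves the claim. ∎

*Proof of Proposition 2.* (i) Since $\|S-LF\|^2\ge\frac12\|LF\|^2-\|S\|^2$, we have $I_p(c;S)\le e^{c\|S\|^2}I_p(c/2;0)$. For the zero signal, $\Lambda_p\ge\frac m2\log D$ by the proof of Corollary 1(b). Lemmas 1 and 3 then give
$$\log(M_p/M_0)\le C\|S\|^2+CD-\tfrac m2\log D\to-\infty.$$

(ii) For $p\ge r$ with $p\ne r$, we have $\Lambda_p\ge\Lambda_r$, so the log posterior odds of $p$ against $r$ are at most $CD-gD$. For $p\not\ge r$, they are at most $CD\log D-c\sigma^2$. Both bounds tend to $-\infty$. ∎

*Proof of Proposition 3.* Both families share $M_0(E)$. We measure all log marginal likelihoods relative to $\log M_0(E)$.

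(i) Here $D_v\asymp nk$. By Theorem 1, the true matrix model has value at least $-CD\log D\ge-Cnk$. A vector model with at least $|r|$ factors has value at most $Cnk-\frac{nk}2\log(\sigma^2/D_v)$. One with fewer factors has value at most $Cnk-c\sigma^2$. In both cases the difference diverges.

(ii) The true vector model has value at least $-CD_v\log D_v$. In any matrix model, $S-LF$ has rank at most $2\bar p^2$, so (A.2) applies with $K=1$. The value of that model is therefore at most $CD_v-c\Delta_*^2$. ∎
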